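\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}
\title[Escape and capture]{Escape and capture of a prey\\ with a weak Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the invasion of $\R^N$ by a prey and a specialist predator, when the speed of the predator lies between the linear and the nonlinear speeds of the prey. Ducrot, Giletti and Matano suggested that, in this range, a prey population below some threshold may be slowed down. We show that the slowdown is real but that there is no such threshold. In every system of their class, the prey either escapes with its full speed or is confined to a speed strictly below that of the predator, and all sufficiently small prey populations escape. On the other hand, strong predation can hold the prey to exactly its linear speed. The spreading speed is then a nonmonotone function of the initial prey population. In dimension one, we extend the dichotomy to the case of equal speeds.
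\end{abstract}

\maketitle

\section{Introduction}

This work is concerned with the diffusive prey-predator system
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u+uF(u,v), & x\in\R^N,\ t>0,\\
v_t=d\Delta v+vG(u,v), & x\in\R^N,\ t>0,
\end{cases}
\end{equation}
where $u$ is the prey, $v$ is the predator and $d>0$. The growth rates $F,G$ are of class $C^1$ on $[0,1]\times[0,\infty)$. We write $F_0=F(\cdot,0)$ and $r=F_0(0)$, and we make three standing assumptions.
\begin{itemize}
\item[(A1)] $F$ is nonincreasing in $v$, $F_0>0$ on $[0,1)$ and $F_0(1)=0$.
\item[(A2)] $G$ is nondecreasing in $u$, nonincreasing in $v$, and $G(0,0)<0<G(1,0)$.
\item[(A3)] For each $\kappa>0$ there is $M\ge1$ such that $v\le M$ for all times whenever $0\le u_0\le1$ and $0\le v_0\le\kappa$.
\end{itemize}
Thus the predator is a specialist, which starves without the prey. Condition (A3) is immediate if $G(1,M_0)\le0$ for some $M_0$, and other sufficient conditions are given in \cite{dgm}. Our class contains that of Ducrot, Giletti and Matano \cite{dgm}. We do not impose their KPP condition $F_0\le r$, so the prey may be subject to a weak Allee effect.

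Whether a natural enemy can slow an invasion is a classical question in biological control \cite{fb,flnd}. Through formal analysis and simulations, Owen and Lewis \cite{ol} identified the Allee effect as the mechanism which makes this possible. Related studies are \cite{hlslm} for pathogens and \cite{mcbs} for generalist enemies. The rigorous theory is limited by the lack of a comparison principle for \eqref{P}. The KPP case was solved in \cite{dgm}, and recent works deal with shifting habitats \cite{jin,tlrx} and road-field models \cite{xrw}, where the speeds are again obtained by linearization.

We fix $\kappa>0$ once and for all, and we consider initial data such that
\begin{equation}\label{data}
u_0,v_0\in C_c(\R^N)\setminus\{0\},\qquad 0\le u_0\le1,\qquad 0\le v_0\le\kappa .
\end{equation}
Three speeds are involved. The first is the spreading speed $c^*$ of the predator-free equation
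\begin{equation}\label{mono}
w_t=\Delta w+wF_0(w).
\end{equation}
The other two are the linear speed of the prey, and the speed of the predator when the prey is abundant:
\[
c_0=2\sqrt r\le c^*,\qquad c_p=2\sqrt{dG(1,0)} .
\]
When $c^*>c_0$, the front of \eqref{mono} is called pushed.

Put $\rho(x)=|x|$ if $N\ge2$, and $\rho(x)=x$ if $N=1$. In dimension one our statements therefore concern the right half-line, the left one being treated by symmetry. We say that $u$ \emph{spreads with speed} $c$ if, for all $0<c_1<c<c_2$,
\[
\liminf_{t\to\infty}\inf_{0\le\rho(x)\le c_1t}u(x,t)>0,\qquad
\lim_{t\to\infty}\sup_{\rho(x)\ge c_2t}u(x,t)=0 .
\]
When $c_p<c^*$, we say that the prey \emph{escapes} if
\[
\lim_{t\to\infty}\sup_{c_1t\le\rho(x)\le c_2t}\big[|u(x,t)-1|+v(x,t)\big]=0
\quad\text{for all }c_p<c_1<c_2<c^* .
\]
We say that it is \emph{captured} if, for some $c<c_p$,
\begin{equation}\label{capt}
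\lim_{t\to\infty}\sup_{\rho(x)\ge ct}\big[u(x,t)+v(x,t)\big]=0 .
\end{equation}
In this language, the known results read as follows.

\begin{theorem}[\cite{dgm}, Theorems 2.1, 2.2 and Remark 2.4]\label{thm:dgm}
Assume that $F$ is strictly decreasing in $v$ for $u>0$.
\begin{enumerate}[$(i)$]
\item If $c_p<c_0$, then the prey escapes.
\item If $F_0\le r$ and $c_p\ge c^*$, then both species spread with speed $c^*$.
\end{enumerate}
\end{theorem}

In both cases the predator has no effect on the speed of the prey. The range
\begin{equation}\label{window}
c_0<c_p<c^*
\end{equation}
was left open in \cite[Remark 2.4]{dgm}. It was suspected there that a prey population starting below some threshold may never attain the speed $c^*$, fail to outrun the predator, and be slowed down. To our knowledge this question has remained unanswered, and our purpose is to settle it.

Our starting point is an idea of Giletti and Guo \cite{gg}, developed for competition systems under climate change and preceded by the scalar result of \cite{bg}. A species with a pushed front has two speeds, one when it is rare and one when it is abundant. If a hostile zone moves at an intermediate speed, the outcome may depend on the initial data \cite[Proposition 1.4]{gg}. We take the range of the predator as the hostile zone. The new difficulty is that its motion is not prescribed, because the predator can only follow its food. Each species is thus a shifting environment for the other, and we shall use both points of view.

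\subsection{The case of a slower predator}

Our first result describes the possible outcomes.

\begin{theorem}\label{thm:dich}
Assume that $c_p<c^*$. There are $\ep,\eta,\delta,D>0$, depending only on the system and on $\kappa$, such that every solution of \eqref{P}-\eqref{data} has the following properties.
\begin{enumerate}[$(i)$]
\item Either the prey escapes and spreads with speed $c^*$, or it is captured and \eqref{capt} holds for all $c>c_p-\eta$.
\item Let $X(t)=\max\{\rho(x):u(x,t)\ge\ep\}$, with $\max\emptyset=-\infty$. The prey escapes if and only if, at some time $t_0\ge1$,
\begin{equation}\label{crit}
X(t_0)>-\infty\quad\text{and}\quad v(x,t_0)\le\delta\ \text{ for }\rho(x)\ge X(t_0)-D .
\end{equation}
\item For every $0<c<c_0$, we have $\liminf_{t\to\infty}\inf_{|x|\le ct}u(x,t)>0$.
\end{enumerate}
\end{theorem}

Statement $(i)$ excludes all speeds in $(c_p-\eta,c^*)$, including that of the predator. By $(ii)$, a capture requires the predator to stay near the edge of the prey at all times. By $(i)$ and $(iii)$, the prey always escapes if $c_p<c_0+\eta$. In particular Theorem~\ref{thm:dgm}$(i)$ extends to $c_p=c_0<c^*$.

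The next result shows that the threshold envisaged in \cite{dgm} exists for none of these systems.

\begin{theorem}\label{thm:small}
Assume that $c_p<c^*$.
\begin{enumerate}[$(i)$]
\item There are $\beta,\delta_0>0$, depending only on the system and on $\kappa$, such that the prey escapes whenever
\[
\|u_0\|_{L^p}^{\beta}\,\|v_0\|_{L^\infty}\le\delta_0\quad\text{for some }p\in[1,\infty].
\]
\item For each $v_0$ there is $R>0$ such that the prey escapes whenever $u_0\ge1/2$ on a ball $B_1(x_0)$ with $\rho(x_0)\ge R$.
\end{enumerate}
\end{theorem}

Statement $(ii)$ is the expected escape of a prey with a head start. Statement $(i)$ says that every small enough prey population escapes too, however widely the predator has been released. The reason is that the predator starves while the prey is rare, and never makes up for this loss.

\subsection{The case of strong predation}

It remains to decide whether capture ever happens. Let $F_0$, $G$ and $d$ be given, with $c_p>c_0$ and $G(1,M_0)\le0$ for some $M_0$. Take $F_\infty\in C^2([0,1])$, whose zero we denote by $\vartheta\in(0,1)$, such that
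\begin{equation}\label{Finf}
F_\infty(0)=r,\quad F_\infty'<0,\quad F_\infty<F_0\text{ on }(0,1],\quad 2\sqrt{dG(\vartheta,0)}>c_0 .
\end{equation}
Such a function always exists: take $r(1-u/\vartheta)/(1+ju)$ with $\vartheta$ close to $1$, and then $j$ large. For $a>0$ we let
\begin{equation}\label{Fa}
F(u,v)=F_0(u)-\frac{av}{1+av}\big[F_0(u)-F_\infty(u)\big].
\end{equation}
Then (A1)-(A3) hold, $F$ is strictly decreasing in $v$ for $u>0$, and the three speeds do not depend on the predation strength $a$. We set
\[
m(t)=c_0t-\frac{N+2}{c_0}\ln t .
\]

\begin{theorem}\label{thm:capt}
Let $F$ be given by \eqref{Finf}-\eqref{Fa}.
\begin{enumerate}[$(i)$]
\item If $c_p<c^*$ and $a$ is small enough, then the prey escapes for all initial data \eqref{data}.
\item For each $(u_0,v_0)$ as in \eqref{data} there is $a_0$ such that, for $a\ge a_0$, the prey is captured and spreads with speed $c_0$. More precisely, for each $\theta\in(0,\vartheta)$ there is $C>0$ such that, for $t\ge1$,
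\[
u(x,t)>\theta\ \text{ if }|x|\le m(t)-C,\qquad u(x,t)<\theta\ \text{ if }|x|\ge m(t)+C .
\]
The same $a_0$ works for all data uniformly close to $(u_0,v_0)$ and supported in a fixed ball.
\end{enumerate}
\end{theorem}

The predator thus forces a pushed invasion to move like a pulled one, down to its logarithmic delay. Theorems~\ref{thm:small} and~\ref{thm:capt}$(ii)$ immediately give our answer to the question of \cite{dgm}.

\begin{corollary}\label{cor}
Let $F_0$, $G$, $d$ satisfy \eqref{window}, with $G(1,M_0)\le0$ for some $M_0$, and let $(u_0,v_0)$ satisfy \eqref{data}. There are a growth rate $F$ with $F(\cdot,0)=F_0$ and prey data $u_0^-\le u_0\le u_0^+$ such that, starting from $(u_0^-,v_0)$, $(u_0,v_0)$ and $(u_0^+,v_0)$, the prey spreads with the respective speeds $c^*$, $c_0$ and $c^*$.
\end{corollary}

For a concrete example, take $d=1$, $a$ large, and
\[
F=(1-u)(1+12u)-\frac{12\,a\,uv}{1+av},\qquad G=\frac{30u}{1+10u}-1-v .
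\]
Here $c_0=2$, $c_p=2\sqrt{19/11}\approx2.63$, and $c^*=7/\sqrt6\approx2.86$ by \cite{hr}. Moreover $\vartheta=1/4$ and $G(\vartheta,0)=8/7$, so \eqref{Finf} holds.

We stress that capture is established for the family \eqref{Fa} only. By Theorem~\ref{thm:capt}$(i)$, it cannot hold for every system in the range \eqref{window}. We also do not claim that every captured solution has a spreading speed.

\subsection{The case of equal speeds}

At the upper end of the range \eqref{window}, the prey no longer has a speed advantage. The alternative nevertheless survives, at least on the line.

\begin{theorem}\label{thm:equal}
Assume that $N=1$ and $c_0<c_p=c^*$. There is $\eta>0$, depending only on the system and on $\kappa$, such that either the prey spreads with speed $c^*$, or \eqref{capt} holds for all $c>c^*-\eta$. The former occurs under either condition of Theorem~\ref{thm:small}, for suitable $\beta,\delta_0,R$.
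\end{theorem}

Theorem~\ref{thm:capt}$(ii)$ still applies here, so both outcomes are again possible.

\subsection*{Plan of the paper}
Section 2 collects estimates for scalar equations. In Section 3 we apply them to \eqref{P}, and we bound the predator in a habitat which recedes almost at the speed $c_p$. Theorems~\ref{thm:dich} and~\ref{thm:small} are proved in Section 4, Theorem~\ref{thm:capt} in Section 5, and Theorem~\ref{thm:equal} in Section 6.

\section{Preliminaries: the scalar case}

\subsection{Linear equations with a bounded growth rate}

Each component of a solution of \eqref{P}-\eqref{data} satisfies, for $t>0$, an equation of the form
\begin{equation}\label{lin}
w_t=k\Delta w+h(x,t)w,\qquad 0<w\le M,\qquad |h|\le\Lambda .
\end{equation}
If $K_s$ is the heat kernel of $k\Delta$, the comparison principle gives
\begin{equation}\label{heat}
e^{-\Lambda s}K_s*w(\cdot,t)\le w(\cdot,t+s)\le e^{\Lambda s}K_s*w(\cdot,t).
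\end{equation}
Since $\int K_1(z+y)^2K_1(z)^{-1}dz=e^{|y|^2/2k}$, we deduce from \eqref{heat} with $s=1$ and the Cauchy-Schwarz inequality that
\begin{equation}\label{harnack}
w(x+y,t)^2\le Me^{3\Lambda+|y|^2/2k}\,w(x,t)\qquad\text{for }t\ge1 .
\end{equation}
This same-time Harnack inequality is of the type used in \cite{bhr}. We combine it with a logarithmic test function, in the spirit of \cite{dv}, to obtain persistence along curves.

\begin{lemma}\label{lem:pers}
Let $c>0$ and $h_0>c^2/4k$. There is $L=L(k,c,h_0,N)$ such that, for each $\ep_1>0$, there is $\ep_2=\ep_2(k,M,\Lambda,L,\ep_1)>0$ with the following property. Let $w$ satisfy \eqref{lin} and let $\gamma:[t_0,t_1]\to\R^N$ be $c$-Lipschitz, with $t_0\ge1$. Assume that $w(\gamma(t_0),t_0)\ge\ep_1$, and that $h(\cdot,t)\ge h_0$ on $B_L(\gamma(t))$ whenever $w(\gamma(t),t)<\ep_1$. Then $w(\gamma(t_1),t_1)\ge\ep_2$.
\end{lemma}

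\begin{proof}
Choose $L$ and $\chi\in C_c^\infty(B_L)$ with $\int\chi^2=1$ and $k\int|\nabla\chi|^2\le h_0-c^2/4k$. Let
\[
I(t)=\int\chi(y)^2\ln w(\gamma(t)+y,t)\,dy,\qquad p=\nabla\ln w .
\]
Integrating by parts, completing the square and using $\int\chi\nabla\chi=0$, we get for almost every $t$
\begin{align*}
I'&=\int\big[k|\chi p|^2+(\chi\gamma'-2k\nabla\chi)\cdot\chi p\big]+\int\chi^2h\\
&\ge\int\chi^2h-\frac{|\gamma'|^2}{4k}-k\int|\nabla\chi|^2\ \ge\ \int\chi^2h-h_0 .
\end{align*}
By \eqref{harnack}, with $C=\ln M+3\Lambda+L^2/2k$,
\[
2\ln w(\gamma(t),t)-C\le I(t)\le\tfrac12\big[C+\ln w(\gamma(t),t)\big].
\]
Hence $I(t_0)\ge2\ln\ep_1-C$, and $I'\ge0$ whenever $I<2\ln\ep_1-C$. Therefore $I(t_1)\ge2\ln\ep_1-C$, and we may take $\ep_2=\ep_1^4e^{-3C}$.
\end{proof}

\subsection{The monostable equation}

Aronson and Weinberger \cite{aw} proved that any solution of \eqref{mono} with a nontrivial initial datum in $C_c(\R^N;[0,1])$ converges to $1$ uniformly on $|x|\le ct$ if $c<c^*$, and to $0$ uniformly on $|x|\ge ct$ if $c>c^*$. We need a localized version of the first property.

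\begin{lemma}\label{lem:take}
Let $0<c<c^*$, $0<\ep\le\theta<1$ and $\Lambda>0$. There are $\tau,n>0$ with the following property. Let $u$ satisfy \eqref{lin} with $k=M=1$. Assume that $t_0\ge1$, $u(x_0,t_0)\ge\ep$, and $h\ge F_0(u)-1/n$ on $B_n(x_0)\times[t_0,t_0+2\tau]$. Then
\begin{equation}\label{take}
u(x,t_0+s)\ge\theta\qquad\text{for }\tau\le s\le2\tau,\ |x-x_0|\le cs .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{harnack}, $u(x_0+y,t_0)\ge\ep^2e^{-3\Lambda-|y|^2/2}$. Fix a nontrivial $\phi\ge0$ in $C_c(\R^N)$ below the right-hand side, and let $w$ solve \eqref{mono} with datum $\phi$. There is $\tau$ such that $w(y,s)>\theta$ for $s\ge\tau$ and $|y|\le cs$. Let $w_n$ be the solution with the same datum, with growth rate $F_0-1/n$, in $B_n$ with zero Dirichlet condition. As $n\to\infty$, $w_n$ increases to $w$ locally uniformly. So for some $n$ we have $w_n\ge\theta$ on $\{\tau\le s\le2\tau,\ |y|\le cs\}$, and we conclude by comparison.
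\end{proof}

\subsection{The Fisher-KPP equation}

The next result is due to Bramson \cite{br} for $N=1$ and to G\"artner \cite{ga} in general; see also \cite{du}.

\begin{theorem}[\cite{br,ga,du}]\label{thm:ga}
Let $H\in C^2([0,\vartheta])$ satisfy $H(0)=r$, $H'<0$ and $H(\vartheta)=0$. Let $w$ solve $w_t=\Delta w+wH(w)$ with a nontrivial datum in $C_c(\R^N;[0,\vartheta])$. For each $\theta\in(0,\vartheta)$ there is $C$ such that, for $t\ge1$, we have $w>\theta$ on $|x|\le m(t)-C$ and $w<\theta$ on $|x|\ge m(t)+C$.
\end{theorem}

We also need a solution with a uniformly steep tail. The argument is a radial variant of the shape defect method of \cite{ahr}.

\begin{lemma}\label{lem:steep}
Let $0<\lambda<\sqrt r$ and $R_0>0$. There are $\ep_1>0$ and a solution of $w_t=\Delta w+rw(1-w)$, whose datum $w_0\in C_c(\R^N;[0,1])$ equals $1$ on $B_{R_0}$, such that $|\nabla w|\ge\lambda w$ wherever $w\le\ep_1$.
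\end{lemma}

\begin{proof}
Take $\lambda_1\in(\lambda,\sqrt r)$ and $\alpha\in(0,1)$ with $(1+\alpha)\lambda_1^2<r$. Let $\ell$ solve
\[
\ell'=-\frac{(N-1)\,\ell}{(s_0+\sqrt r\,t)^2},\qquad \ell(0)=\lambda_1,
\]
with $s_0$ so large that $\ell(\infty)>\lambda$. Let $w_0$ be smooth, compactly supported, radial and nonincreasing in $s=|x|$, with $-\partial_sw_0\ge\lambda_1w_0$ where $w_0\le1/2$. Then $w_s\le0$. If $w_0=1$ on a large enough ball, then $w\ge1/2$ for $s\le s_0+\sqrt r\,t$ and all $t\ge0$. Indeed, this follows from \cite{aw} for large times and from $w\ge K_t*w_0$ for bounded times.

Put $\varphi(w)=rw(1-w)$, $P=\ell w-Cw^{1+\alpha}$ and $Q=w_s+P$, with $C\ge2\lambda_1$. Then $P\le0$ where $w\ge1/2$, so $Q(\cdot,0)\le0$. Where $Q>0$, we have $0\le-w_s<\ell w$ and $s>s_0+\sqrt r\,t$. At such points,
\begin{align*}
Q_t-\Delta Q-\varphi'(w)Q
&=\Big[\ell'w-\frac{N-1}{s^2}w_s\Big]+\big[P_w\varphi-\varphi'P\big]-P_{ww}w_s^2\\
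&\le r\big[\ell w^2-C\alpha w^{1+\alpha}\big]+C\alpha(1+\alpha)\lambda_1^2w^{1+\alpha}\\
&\le w^{1+\alpha}\big[r\lambda_1-C\alpha\big(r-(1+\alpha)\lambda_1^2\big)\big],
\end{align*}
which is nonpositive for $C$ large. Since $Q\to0$ as $|x|\to\infty$, locally uniformly in time, the maximum principle gives $Q\le0$. Thus $|\nabla w|\ge(\ell(\infty)-Cw^\alpha)w$, and the lemma follows.
\end{proof}

\section{Preliminaries: the prey-predator system}

From now on $M$ is given by (A3), and $\Lambda$ bounds $|F|$ and $|G|$ on $[0,1]\times[0,M]$. We fix $\ep\in(0,1/2)$ so small that
\begin{equation}\label{eps}
b:=-G(\ep,0)>0,\qquad \ep\le\tfrac12e^{-\Lambda}\int_{B_1}K_1\quad(\text{with }k=1),
\end{equation}
and we define $X(t)$ as in Theorem~\ref{thm:dich}. By \eqref{heat}, the set $\{u\ge\ep,\ t\le T\}$ is compact for each $T$. Hence $X$ is upper semicontinuous and attains its maximum on compact intervals.

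As $F\le F_0$, the prey lies below a solution of \eqref{mono}, so it tends to $0$ uniformly on $|x|\ge ct$ for $c>c^*$. As $G\le G(1,0)$, comparison with planar exponentials gives
\begin{equation}\label{vtail}
v(x,t)\le C_0e^{-\mu(|x|-c_pt)},\qquad \mu:=\frac{c_p}{2d},
\end{equation}
where $C_0$ depends on the data only through $v_0$.

\subsection{A Liouville type result and the persistence of the prey}

\begin{lemma}\label{lem:liou}
The only entire solution of \eqref{P} with $0\le u\le\ep$ and $0\le v\le M$ is $(0,0)$. Moreover, for any solution of \eqref{P}-\eqref{data}:
\begin{enumerate}[$(i)$]
\item if $c'>0$ and $X(t)-c't$ is bounded above on $[1,\infty)$, then \eqref{capt} holds for all $c>c'$;
\item $X(t)>-\infty$ for some $t\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_1=\min_{[0,\ep]}F_0>0$. For such an entire solution, $v_t\le d\Delta v-bv$ forces $v\equiv0$. Then $u_t\ge\Delta u+r_1u$, so $u$ is bounded only if $u\equiv0$.

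For $(i)$, take $t_n\to\infty$ and $\rho(x_n)\ge ct_n$. By parabolic estimates, a subsequence of $(u,v)(x_n+\cdot,t_n+\cdot)$ converges locally uniformly to an entire solution with $u\le\ep$, hence to $(0,0)$. If $(ii)$ failed, then $v\to0$ uniformly, so $u_t\ge\Delta u+r_1u/2$ for large $t$, and $u$ would be unbounded.
\end{proof}

\begin{lemma}\label{lem:prey}
Let $0<c<c_0$. For each solution there is $T\ge1$ such that, for every $\ep_1>0$, there is $\ep_2>0$ with the following property: if $t_1\ge t_0\ge T$, $u(x_0,t_0)\ge\ep_1$ and $|x_1-x_0|\le c(t_1-t_0)$, then $u(x_1,t_1)\ge\ep_2$.
\end{lemma}

\begin{proof}
Fix $h_0\in(c^2/4,r)$, and let $L$ be given by Lemma~\ref{lem:pers}. If $t_n\to\infty$ and $u(x_n,t_n)\to0$, then any limit of $(u,v)(x_n+\cdot,t_n+\cdot)$ has $u\equiv0$ by \eqref{heat}, hence is $(0,0)$. So there are $T\ge1$ and $\ep_0>0$ such that $F(u,v)\ge h_0$ on $B_L(x)\times\{t\}$ whenever $t\ge T$ and $u(x,t)<\ep_0$. We apply Lemma~\ref{lem:pers} along a segment, with $\min\{\ep_0,\ep_1\}$ in place of $\ep_1$.
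\end{proof}

Taking $(x_0,t_0)=(0,T)$ and $c$ close to $c_0$, we already obtain Theorem~\ref{thm:dich}$(iii)$, with no condition on $c_p$.

\subsection{The prey away from the predator}

\begin{lemma}\label{lem:path}
Let $0<c<c^*$ and $\ep\le\theta<1$. There are $\tau,\sigma>0$ such that, if $t_0\ge1$ and $u(x_0,t_0)\ge\ep$, then:
\begin{enumerate}[$(i)$]
\item the inequality $v(x_0,t_0)\le\sigma$ implies \eqref{take};
\item if $t_1\ge t_0+\tau$, and $\gamma$ is a $c$-Lipschitz curve with $\gamma(t_0)=x_0$ and $v(\gamma(t),t)\le\sigma$ on $[t_0,t_1]$, then $u(\gamma(t_1),t_1)\ge\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\tau,n$ from Lemma~\ref{lem:take}. If $v(x_0,t_0)\le\sigma$, then \eqref{harnack} gives $v(x_0+y,t_0)\le\min\{M,C\sqrt\sigma\,e^{|y|^2/4d}\}$. By \eqref{heat}, $v$ is therefore as small as we wish on $B_n(x_0)\times[t_0,t_0+2\tau]$ when $\sigma$ is small, and Lemma~\ref{lem:take} applies. For $(ii)$, split $[t_0,t_1]$ into intervals with lengths in $[\tau,2\tau]$ and iterate $(i)$.
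\end{proof}

\begin{lemma}\label{lem:esc}
If $c_p<c^*$ and $\limsup_{t\to\infty}X(t)/t>c_p$, then the prey escapes and spreads with speed $c^*$.
\end{lemma}

\begin{proof}
Let $c_p<c_1<c_2<c^*$ with $c_1<\limsup X(t)/t$, and let $\theta\in[\ep,1)$. Take $\tau,\sigma$ from Lemma~\ref{lem:path} with $c=c_2$. By \eqref{vtail}, there is $(x_0,t_0)$ with $t_0\ge1$, $u(x_0,t_0)\ge\ep$ and $\rho(x_0)\ge c_1t_0$, such that $v\le\sigma$ on $\{t\ge t_0,\ \rho(x)\ge c_1t\}$.

If $N\ge2$, consider curves from $x_0$ with radial speed $c_1$ and tangential speed at most $\sqrt{c_2^2-c_1^2}$. The available angular speed is of order $1/t$, which is not integrable. So, at some time $t'$, these curves reach every point of the sphere of radius $\rho'=\rho(x_0)+c_1(t'-t_0)$. If $N=1$, put $t'=t_0$ and $\rho'=x_0$. After time $t'$, continue outwards with any constant speed in $[c_1,c_2]$. All these curves stay where $v\le\sigma$, so Lemma~\ref{lem:path}$(ii)$ gives
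\[
u(x,t)\ge\theta\quad\text{for }t\ge t'+\tau,\quad c_1(t-t')\le\rho(x)-\rho'\le c_2(t-t').
\]
Letting $c_1\to c_p$, $c_2\to c^*$ and $\theta\to1$, and using \eqref{vtail}, we find that the prey escapes.

Finally, if $c_0t/2\le\rho(x)\le ct$ with $c_p<c<c^*$ and $t$ large, then $u(x,\rho(x)/c)\ge\ep$. Lemma~\ref{lem:prey} bounds $u(x,t)$ from below, and Theorem~\ref{thm:dich}$(iii)$ covers the remaining zone.
\end{proof}

\subsection{The predator in a shifting environment}

A KPP species cannot keep pace with a habitat which recedes at its own spreading speed; see \cite{lbsf} and \cite[Theorem 2.1]{gg}. The next lemma says that, if the habitat recedes only slightly more slowly, the species lags far behind its edge. For $0<\eta<c_p/2$ with $2\mu\eta\le b$, we put
\[
c_\eta=c_p-\eta,\qquad D_\eta=\frac{2d}{\sqrt{c_p^2-c_\eta^2}},\qquad \delta_\eta=Me^{-c_\eta D_\eta/2d}.
\]
As $\eta\to0$, $D_\eta$ is of order $\eta^{-1/2}$, and $\delta_\eta$ tends to $0$ faster than any power of $\eta$.

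\begin{lemma}\label{lem:shift}
Let $e$ be a unit vector, $\xi\in\R$ and $z=x\cdot e-\xi-c_\eta t$. Assume that $u\le\ep$ for $z\ge0$ and $t_0\le t\le t_1$, and that $v\le\delta_\eta$ for $z\ge-D_\eta$ and $t=t_0$. Then
\[
v\le4\sqrt{M\delta_\eta}\qquad\text{for }z\ge-D_\eta/2,\ t_0\le t\le t_1 .
\]
\end{lemma}

\begin{proof}
Put $\mu_\eta=c_\eta/2d$ and $\omega=1/D_\eta$, so that $0<\mu-\mu_\eta\le\omega$. Define the $C^1$ function
\[
W(z)=\begin{cases}
2e^{-\mu_\eta z}\Big(\cos\omega z-\dfrac{\mu-\mu_\eta}{\omega}\sin\omega z\Big), & -D_\eta\le z\le0,\\[4pt]
1+e^{-2\mu z}, & z\ge0 .
\end{cases}
\]
On $(-D_\eta,0)$ we have $dW''+c_\eta W'+G(1,0)W=0$ and $e^{-\mu_\eta z}\le W\le4e^{-\mu_\eta z}$. For $z>0$,
\[
dW''+c_\eta W'-bW=(2\mu\eta-b)e^{-2\mu z}-b<0 .
\]
Now $G(u,v)\le G(1,0)$ everywhere, and $G(u,v)\le-b$ for $z\ge0$. So $\delta_\eta W(z)$ is a supersolution of the linear equation satisfied by $v$ on $\{z>-D_\eta\}$. It is at least $\delta_\eta$ everywhere, and at least $M$ at $z=-D_\eta$. Hence $v\le\delta_\eta W$, which gives the result.
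\end{proof}

\section{The prey facing a slower predator: escape}

The argument looks at the times when the edge of the prey is further ahead than before, in a frame slightly slower than the predator. We show that one such time produces infinitely many.

\subsection{Records}\label{sec:rec}

Let $Z(t)=X(t)-c_\eta t$. We call $t_1\ge1$ an \emph{$\eta$-record} if $Z(t_1)>-\infty$ and there is $t_0\in[1,t_1]$ such that
\[
Z\le Z(t_1)\text{ on }[t_0,t_1],\qquad v(x,t_0)\le\delta_\eta\text{ for }\rho(x)\ge Z(t_1)+c_\eta t_0-D_\eta .
\]
The following facts require no relation between $c_p$ and $c^*$.
\begin{itemize}
\item[(R1)] If \eqref{crit} holds with $\delta=\delta_\eta$ and $D=D_\eta$, then $t_0$ is an $\eta$-record.
\item[(R2)] If $t_1$ is an $\eta$-record and $t_2$ maximizes $Z$ on $[t_1,t_1+T]$, then $t_2$ is an $\eta$-record, with the same $t_0$.
\item[(R3)] If $Z$ is unbounded above, there is an $\eta$-record. Indeed, take $t_0=1$, maximize $Z$ on $[1,T]$ with $T$ large, and use \eqref{vtail}.
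\end{itemize}
By (R3) and Lemma~\ref{lem:liou}$(i)$, a solution without $\eta$-record satisfies \eqref{capt} for all $c>c_\eta$.

\subsection{Proof of Theorem~\ref{thm:dich}}

Fix $c\in(c_p,c^*)$, and take $\tau,\sigma$ from Lemma~\ref{lem:path} with $\theta=\ep$. Choose $\eta$ so small that $4\sqrt{M\delta_\eta}\le\sigma$, and put $\delta=\delta_\eta$ and $D=D_\eta$.

Let $t_1$ be an $\eta$-record. Pick $x_1$ and a unit vector $e$ (with $e=1$ if $N=1$) such that $u(x_1,t_1)\ge\ep$ and $x_1\cdot e=\rho(x_1)=X(t_1)$. Since $x\cdot e\le\rho(x)$ for all $x$, Lemma~\ref{lem:shift} applies on $[t_0,t_1]$ with $\xi=Z(t_1)$. It gives $v(x_1,t_1)\le\sigma$. By Lemma~\ref{lem:path}$(i)$, $u(x_1+c\tau e,t_1+\tau)\ge\ep$, so that
\[
Z(t_1+\tau)\ge Z(t_1)+(c-c_\eta)\tau .
\]
Using (R2) repeatedly, we obtain $\eta$-records $t_n$ with
\[
0<t_{n+1}-t_n\le\tau,\qquad Z(t_{n+1})\ge Z(t_n)+(c-c_\eta)\tau .
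\]
Then $t_n\to\infty$, because $Z$ is locally bounded above. Moreover $X(t_n)-ct_n$ is nondecreasing in $n$. By Lemma~\ref{lem:esc}, the prey escapes and spreads with speed $c^*$.

Since solutions without $\eta$-record are captured, this proves $(i)$. By (R1), it also shows that \eqref{crit} implies escape. Conversely, if the prey escapes, then $X(t)\ge ct$ for large $t$, and \eqref{crit} follows from \eqref{vtail}. Statement $(iii)$ was proved in Section 3. \qed

\subsection{Proof of Theorem~\ref{thm:small}}\label{sec:small}

It suffices to check \eqref{crit}. For $(i)$, let $t_0$ be the first time in $[1,\infty)$ at which $X>-\infty$; it exists by Lemma~\ref{lem:liou}$(ii)$. By \eqref{heat} and Young's inequality, $\ep\le e^{\Lambda t_0}\|u_0\|_{L^p}$. On $[1,t_0)$ we have $u<\ep$, hence $G(u,v)\le-b$. Therefore
\[
\|v(\cdot,t_0)\|_{L^\infty}\le e^{\Lambda-b(t_0-1)}\|v_0\|_{L^\infty}
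\le e^{\Lambda+b}\Big(\frac{\|u_0\|_{L^p}}{\ep}\Big)^{b/\Lambda}\|v_0\|_{L^\infty}.
\]
So \eqref{crit} holds with $\beta=b/\Lambda$ and $\delta_0=e^{-\Lambda-b}\ep^\beta\delta$.

For $(ii)$, \eqref{heat} and \eqref{eps} give $u(x_0,1)\ge\ep$, so $X(1)\ge R$. By \eqref{vtail}, condition \eqref{crit} holds at $t_0=1$ when $R$ is large. \qed

\section{The prey facing strong predation: capture}

In this section $F$ is given by \eqref{Fa}. Since $F_\infty\le F\le F_0$ and $v\le\max\{\kappa,M_0\}$, the constants $M$, $\Lambda$ and $\ep$ can be chosen independent of $a$.

\subsection{Subcase 1: $a$ is small}

Fix $c\in(c_p,c^*)$, and take $\tau,n$ from Lemma~\ref{lem:take} with $\theta=\ep$. If $aM\max(F_0-F_\infty)\le1/n$, then $F(u,v)\ge F_0(u)-1/n$ everywhere. Starting from a time $t_0\ge1$ with $X(t_0)>-\infty$, we get $X(t_0+j\tau)\ge X(t_0)+cj\tau$ for all integers $j\ge0$. Lemma~\ref{lem:esc} then proves Theorem~\ref{thm:capt}$(i)$.

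\subsection{Subcase 2: $a$ is large}

We now regard the predator as a shifting environment for the prey. As in \cite[Section 5.3]{gg}, the aim is to make the hostile zone extend so far ahead that the population can never become abundant outside of it.

\step{Step 1: lower bound for the prey.} Let $\underline u$ solve $\underline u_t=\Delta\underline u+\underline uF_\infty(\underline u)$ with datum $\min\{u_0,\vartheta\}$. Then $u\ge\underline u$ for every $a$. Theorem~\ref{thm:ga} gives the lower bound in Theorem~\ref{thm:capt}$(ii)$.

\step{Step 2: lower bound for the predator.} We claim that for each $R>0$ there is $\sigma>0$, independent of $a$, such that
\begin{equation}\label{vlow}
v(x,t)\ge\sigma\qquad\text{for }t\ge1,\ |x|\le m(t)+R .
\end{equation}
By \eqref{Finf}, there is $\ep_0>0$ with $h_0:=G(\vartheta-\ep_0,\ep_0)>c_0^2/4d$. Let $L$ be given by Lemma~\ref{lem:pers} with $k=d$ and $c=c_0$. By Step 1 there is $C$ such that $u\ge\vartheta-\ep_0$ for $|x|\le m(t)-C$. Put $n(t)=m(t)-C-L$, and fix $T\ge1$ such that $n>0$ and $0\le n'\le c_0$ on $[T,\infty)$.

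By \eqref{heat} and \eqref{harnack}, there is $\ep_1>0$, independent of $a$, with two properties. First, $v(\cdot,T)\ge\ep_1$ for $|x|\le n(T)$. Second, if $t\ge1$ and $v(x,t)<\ep_1$, then $v(\cdot,t)\le\ep_0$ on $B_L(x)$. Lemma~\ref{lem:pers} therefore applies to $v$ along each curve $\gamma(t)=n(t)y$ with $|y|\le1$. It gives $v\ge\ep_2$ for $t\ge T$ and $|x|\le n(t)$. We extend this bound to $|x|\le m(t)+R$ by \eqref{harnack}, and to $1\le t\le T$ by \eqref{heat}. This proves \eqref{vlow}.

\step{Step 3: a supersolution for the prey.} Pick $k_1,k_2>0$ such that $F_0(y)\le r+k_1y$ and $F_\infty(y)\le r-k_2y$ on $[0,1]$. Put
\[
S=\max\{2e^\Lambda,6r/k_2\},\qquad A=3+k_1S/r .
\]
Take $w$ from Lemma~\ref{lem:steep}, with $r(1-1/A)<\lambda^2<r$ and $B_{R_0}\supset\operatorname{supp}u_0$. Write $p=|\nabla w|/w$. Choose $\nu\in(0,1)$ so small that $\nu+\nu\ln(A/\nu)\le\ln2$ and
\begin{equation}\label{p}
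(1-\nu)p^2\ge r(1-1/A)\qquad\text{wherever }0<w\le\nu .
\end{equation}
We define
\[
j(y)=\min\{Ay,\nu\},\qquad \overline u=Sw\exp\Big(-\int_0^w\frac{j(y)}{y}\,dy\Big).
\]
Then $Sw/2\le\overline u\le Sw$, and $\overline u$ is a $C^{1,1}$ function of $w$. For $w\ne\nu/A$, a direct computation gives
\[
\mathcal N:=\frac{\overline u_t-\Delta\overline u}{\overline u}=r(1-j)(1-w)+\big[j(1-j)+wj'\big]p^2,\qquad j=j(w).
\]
The level set $\{w=\nu/A\}$ is negligible by \eqref{p}. We only need to consider points where $\overline u\le1$.

If $w<\nu/A$, the bracket equals $Aw(2-Aw)\ge2Aw(1-\nu)$. So \eqref{p} yields
\[
\mathcal N\ge r-r(A+1)w+2r(A-1)w=r+k_1Sw\ge F_0(\overline u)\ge F(\overline u,v).
\]
If $w>\nu/A$, then $\mathcal N\ge r-rw-\nu[r-(1-\nu)p^2]$. We have $\nu[r-(1-\nu)p^2]\le rw$: this follows from \eqref{p} if $w\le\nu$, and it is obvious otherwise. Since $k_2\overline u\ge3rw$, we get
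\[
\mathcal N\ge r-2rw\ge F_\infty(\overline u)+r\nu/A .
\]
By Theorem~\ref{thm:ga}, there is $R$ such that $\{w>\nu/A,\ t\ge1\}\subset\{|x|\le m(t)+R\}$. On this set, \eqref{vlow} gives
\[
F(\overline u,v)\le F_\infty(\overline u)+\frac{\max(F_0-F_\infty)}{1+a\sigma}.
\]
None of $\nu,A,R,\sigma$ depends on $a$. Hence $\mathcal N\ge F(\overline u,v)$ here too, as soon as $a\ge a_0$ with $a_0$ large.

\step{Step 4: conclusion.} For $a\ge a_0$ and $t\ge1$, the function $\min\{1,\overline u\}$ is a supersolution of the first equation of \eqref{P}, in which $v$ is regarded as given. Moreover,
\[
u(\cdot,1)\le e^\Lambda K_1*w_0\le e^\Lambda w(\cdot,1)\le\overline u(\cdot,1).
\]
So $u\le Sw$ for $t\ge1$, and Theorem~\ref{thm:ga} gives the upper bound in Theorem~\ref{thm:capt}$(ii)$. The prey thus spreads with speed $c_0<c_p$, and it is captured by Lemma~\ref{lem:liou}$(i)$. Finally, the data entered the choice of $a_0$ only through $R_0$ and through nontrivial lower bounds for $u_0$ and $v_0$. This proves the last assertion of the theorem. \qed

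\section{The prey facing an equally fast predator}

Here $N=1$ and $c:=c^*=c_p>c_0$. After a record, the prey can only gain on the frame of speed $c_\eta$ at a rate $\eta$, while the predator lags by a distance of order $\eta^{-1/2}$. Lemma~\ref{lem:path} is too crude at this scale. We sharpen it by perturbing the pushed front with a more slowly decaying exponential, as in \cite{ro} and \cite[Proposition 3.3]{gg}.

\subsection{A quantitative lemma}

\begin{lemma}\label{lem:quant}
There are $s_0\in(0,1/e)$ and $C>0$, depending only on the system and on $\kappa$, with the following property. Let $0<s\le s_0$, $t_1\ge1$, $T\ge C$ and $u(x_1,t_1)\ge\ep$. If $v\le s/C$ on
\[
\Omega=\big\{t_1\le t\le t_1+T,\ \ x\ge x_1+(c-s)(t-t_1)-C\ln(1/s)\big\},
\]
then $X(t_1+T)\ge x_1+(c-s)T-C$.
\end{lemma}

\begin{proof}
\textit{Step 1: the subsolution.} Let $f(y)=yF_0(y)$, $\lambda=c/2$ and $\psi(z)=e^{-\lambda z}$. By \cite{aw}, there is a front $U$ with
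\[
U''+cU'+f(U)=0,\quad U'<0,\quad U(-\infty)=1,\quad U(0)=3/4,\quad U(+\infty)=0 .
\]
Since $c>c_0$, it satisfies $U'/U\to-\lambda-\sqrt{\lambda^2-r}$ at $+\infty$. In particular $U/\psi\to0$ at $\pm\infty$.

We have $f'(0)=r<\lambda^2$ and $f'(1)\le0$. So we may fix $\nu\in(0,\lambda^2/3)$ and $q_0\in(0,1/4)$ with $f'\le\lambda^2-3\nu$ on $[0,q_0]\cup[1-2q_0,1]$. Take $R$ with $U(R)\le q_0$ and $U(-R)\ge1-q_0$. Then take $\Gamma$ with $\Gamma|U'|\ge(\max|f'|+3\nu)\psi$ on $[-R,R]$. Consider
\[
\underline u=U(z)-q(t)\psi(z),\qquad z=x-\xi(t),\qquad \xi'=c-\Gamma q,
\]
where $q>0$, $-\nu q\le q'\le0$ and $\Gamma\lambda q\le\nu$. Let $\ell(t)=\lambda^{-1}\ln(q_0/q(t))$, so that $q\psi\le q_0$ for $z\ge-\ell$. Wherever $z\ge-\ell$ and $\underline u>0$, we have for some $y\in(\underline u,U)$
\begin{align*}
\underline u_t-\underline u_{xx}-f(\underline u)
&=-\Gamma q|U'|+q\psi\Big[f'(y)-\lambda^2+\Gamma\lambda q-\frac{q'}q\Big]\\
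&\le-\nu q\psi\le-\nu'q\,\underline u,
\end{align*}
where $\nu'=\nu/\sup(U/\psi)$. Note also that $0<\xi'\le c$, and that $\xi'-\ell'\ge2\lambda-2\nu/\lambda>0$.

\step{Step 2: choice of the parameters.} Let $\tau$ be given by Lemma~\ref{lem:path} for the speed $\lambda$ and the level $1-q_0$. Fix $q_1>0$ with $2\Gamma\lambda q_1\le\nu$ and $\lambda^{-1}\ln(q_0/2q_1)\ge c\tau$. The function $U-q_1\psi$ is bounded by some $\theta_1\in[\ep,1)$. It is negative outside an interval $[-z_0,z_0]$, where we may assume $z_0\ge\lambda^{-1}\ln(q_0/q_1)$. Fix $T_0\ge\max\{\tau,z_0/\lambda\}$, larger than the time given by Lemma~\ref{lem:path} for the speed $\lambda$ and the level $\theta_1$. With $s_0\le\Gamma q_1$, we set
\[
t_2=t_1+T_0,\qquad q(t)=s/\Gamma+q_1e^{-\nu(t-t_2)},\qquad \xi(t_2)=x_1 .
\]
Then, for $t\ge t_2$,
\begin{equation}\label{xi}
\xi(t)\ge x_1+(c-s)(t-t_2)-\frac{\Gamma q_1}{\nu},\qquad c\tau\le\ell(t)\le\frac1\lambda\ln\frac{\Gamma q_0}{s}.
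\end{equation}
We now take $C\ge T_0$ large, independently of $s$. Then the convex set $\Omega$ contains both $[x_1-z_0,x_1+z_0]\times\{t_2\}$ and $\{z\ge-\ell(t),\ t_2\le t\le t_1+T\}$. Moreover, on $\Omega$, the predator is below the two thresholds $\sigma$ from Lemma~\ref{lem:path}, and $F(u,v)\ge F_0(u)-\nu's/\Gamma$. Thus $\max\{\underline u,0\}$ is a subsolution of the prey equation in $\{z>-\ell\}$. Lemma~\ref{lem:path}$(ii)$, applied to segments from $(x_1,t_1)$, gives $u\ge\underline u$ at $t=t_2$.

\step{Step 3: the lateral boundary.} Suppose that $u\ge\underline u$ on $\{z\ge-\ell\}$ up to a time $t^*\ge t_2$. Then $u(\xi(t'),t')\ge3/4-q_0\ge\ep$ for $t_2\le t'\le t^*$. Let $t_2\le t\le\min\{t^*+\tau,t_1+T\}$ and $y=\xi(t)-\ell(t)$.

If $y\ge x_1$, then $y=\xi(t')$ for some $t'\ge t_2$ with $t-t'\ge\ell(t)/c\ge\tau$. In particular $t'\le t^*$, and we consider the segment from $(y,t')$ to $(y,t)$. If $y<x_1$, then $y\ge x_1-\ell(t_2)\ge x_1-z_0$, and we consider the segment from $(x_1,t_1)$ to $(y,t)$. In both cases the segment lies in $\Omega$, lasts at least $\tau$ and has speed at most $\lambda$. Lemma~\ref{lem:path}$(ii)$ gives
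\[
u(y,t)\ge1-q_0\ge\underline u(y,t).
\]
By comparison, $u\ge\underline u$ up to the time $\min\{t^*+\tau,t_1+T\}$, and by induction up to $t_1+T$. Hence $X(t_1+T)\ge\xi(t_1+T)$, and \eqref{xi} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equal}}

Put $s=\eta/4$ and $T=D_\eta/2\eta$. There is $\eta_0>0$ such that, for all $\eta\le\eta_0$,
\[
s\le s_0,\quad T\ge C,\quad 4\sqrt{M\delta_\eta}\le s/C,\quad C\ln(1/s)<D_\eta/8 .
\]
Let $t_1$ be an $\eta$-record with $\eta\le\eta_0$, and let $x_1=X(t_1)$. We claim that $Z$ reaches the value $Z(t_1)+D_\eta/4$ on $[t_1,t_1+T]$. If not, Lemma~\ref{lem:shift} applies on $[t_0,t_1+T]$ with $\xi=Z(t_1)+D_\eta/4$. It gives $v\le s/C$ for $x\ge x_1+c_\eta(t-t_1)-D_\eta/4$, and in particular on $\Omega$. By Lemma~\ref{lem:quant},
\[
Z(t_1+T)\ge Z(t_1)+\tfrac34\eta T-C>Z(t_1)+D_\eta/4,
\]
a contradiction. Since $D_\eta/4=\eta T/2$, the claim and (R2) provide $\eta$-records $t_n\to\infty$ such that
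\begin{equation}\label{seq}
0<t_{n+1}-t_n\le T,\qquad X(t_n)-(c-\eta/2)t_n\ \text{ is nondecreasing in }n .
\end{equation}
In particular $X(t)-c_{2\eta/3}\,t$ is unbounded above, so there is a $(2\eta/3)$-record by (R3). By induction, if there is an $\eta_0$-record, then sequences as in \eqref{seq} exist for arbitrarily small $\eta$.

Assume this is the case. Given $c_1<c$, choose such an $\eta<c_0(1-c_1/c)/2$. As $\limsup X(t)/t\le c$, we have $|X(t_n)-ct_n|\le\eta t_n$ for large $n$. For $t$ large and $c_0t/2\le x\le c_1t$, pick $n$ with $|t_n-x/c|\le T$. Then
\[
|x-X(t_n)|\le\eta t+cT\le\frac{c_0}2(t-t_n).
\]
Lemma~\ref{lem:prey} gives a positive lower bound for $u(x,t)$, uniform in such $(x,t)$. The zone $0\le x\le c_0t/2$ is covered by the same lemma. So the prey spreads with speed $c^*$.

If there is no $\eta_0$-record, then \eqref{capt} holds for all speeds larger than $c^*-\eta_0$, by Section~\ref{sec:rec}. Finally, the argument of Section~\ref{sec:small}, with $\delta=\delta_{\eta_0}$ and $D=D_{\eta_0}$, produces an $\eta_0$-record under either condition of Theorem~\ref{thm:small}. \qed

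\end{document}
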